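# Online cardinality constrained scheduling: the competitive ratio lies between 2.75 and 4.3

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

There are $m$ identical machines, each of which may receive at most $k$ jobs. At most $mk$ jobs with nonnegative sizes arrive one by one, and each must be assigned immediately and irrevocably. The goal is to minimize the makespan, that is, the largest machine load. All algorithms in this paper are deterministic.

Let $A$ be the total job size divided by $m$, and let $P$ be the largest job size. The offline optimum satisfies $\mathrm{OPT}\ge\max\{A,P\}$.

**Previous results.** Epstein, Lassota, Levin, Maack and Rohwedder [1] (see also the journal article [2]) introduced the online problem. They gave a **120**-competitive algorithm and a lower bound of **2**. I know of no later improvement of either bound.

**New results.** We improve both bounds.

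**Theorem 1.** For all $m$ and $k$ there is an online algorithm with makespan at most
$$\tfrac52A+\tfrac95P\le 4.3\cdot\mathrm{OPT}.$$

**Theorem 2.** Let $\rho=1.3247\ldots$ be the real root of $\rho^3=\rho+1$. For every
$$c<1+\rho^2=2.7548\ldots$$
there are $m$ and $k$ for which no online algorithm is $c$-competitive, even with an additive constant.

In particular, the optimal ratio is not 2. It does drop to at most 2 when the optimum is known in advance, which is the bin stretching model of Azar and Regev [3].

**Theorem 3.** If a number $T\ge\max\{A,P\}$ is given in advance, there is an online algorithm with makespan at most $2T$.

Two ideas come from [1]. One is to aim increasing job sequences at a single machine. The other is to allow an imbalance in job counts that shrinks as the machines fill. The proofs below are self-contained. The exact competitive ratio remains open.

Throughout, $L_i$ is the current load of machine $i$, $r_i$ is its number of free slots, and $x^+=\max\{x,0\}$.

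## 2. The lower bound

We first show that every algorithm can be driven into a state in which one machine must accept jobs at regular deadlines.

**Lemma 4.** Let $M=m+1$, $N\ge1$ and $k\ge MN+m$. For every online algorithm there are an input prefix and a machine $X$ such that, however the input continues:

- $X$ receives the next job;
- after that job, for each $i\le N$, $X$ receives an $i$-th further job within the next $Mi$ jobs, and within the first $mk$ jobs overall.

*Proof.* For $1\le j\le k$, let $n_j$ be the least $n$ such that, after every input of length $n$, every machine has at least $j$ jobs. Feasibility gives $1\le n_j\le mk$.

Choose $j$ to maximize $n_j-Mj$. Then $mk-Mj\ge n_1-M\ge-m$, so $k-j\ge(k-m)/M\ge N$. Maximality gives $n_{j+i}\le n_j+Mi$ for $i\le N$.

By the definition of $n_j$, some input of length $n_j-1$ leaves some machine $X$ with fewer than $j$ jobs. This machine must receive the next job, and it then has exactly $j$ jobs. After $n_{j+i}$ jobs it has at least $j+i$. ∎

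*Proof of Theorem 2.* Fix $\varepsilon\in(0,1)$ and $m\ge2$, and put $\delta=1/M$. Below we choose $N$ depending only on $\varepsilon$. Take $k\ge MN+m$ and release the prefix of Lemma 4. Choose the unit of size so large that the total size of the prefix, and any additive constant, are at most $\varepsilon$. Release a job of size 1, which goes to $X$.

**Stage 1.** Maintain two numbers, initially $u=\rho^2$ and $x=\rho+1=\rho^3$. Repeat the following.

- Release a job of size $p=\dfrac{u}{x(x-\delta)}$ and set $x\leftarrow x-\delta$.
- If $X$ receives the job, the current *phase* ends. Set $u\leftarrow u(1-x^{-2})$, and then $x\leftarrow x+1$.

After $n$ jobs and $i$ completed phases, $x=\rho+1+i-n\delta$. By Lemma 4, phase $i+1$ ends with $n\le M(i+1)$. Hence $x\ge\rho$ always, and $x\ge\rho^3$ at the start of each phase.

Let $V=u(1-1/x)$, which is initially 1. A job of size $p$ lowers $V$ by exactly $\delta p$, and the update at the end of a phase leaves $V$ unchanged. So the jobs released so far in Stage 1 have total size $(1-V)/\delta$.

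Stop Stage 1 after the first phase that leaves $u/x\le\varepsilon$. Every earlier phase leaves $x<2/\varepsilon$, so it multiplies $u$ by at most $1-\varepsilon^2/4$. The number of phases is therefore at most some $N_0$ depending only on $\varepsilon$. Set $N=\lceil N_0/\varepsilon\rceil$. Let $u_*$ and $V_*$ be the final values, so that $u_*-V_*\le\varepsilon$.

**Stage 2.** Release jobs of size $V_*/N$ until $X$ has received $N$ jobs in the two stages together. The two stages contain at most $MN$ jobs.

**The algorithm's load.** If a phase ends with a job of size $p$, then $u$ drops by $u/x^2=p(1+\delta/x)\le(1+\delta)p$. So the load of $X$ is at least
$$1+\frac{\rho^2-u_*}{1+\delta}+(1-\varepsilon)V_*\ \ge\ 1+\rho^2-2\delta-2\varepsilon. \tag{1}$$

**The optimum.** List the jobs of Stage 1 phase by phase, *reversing the order within each phase*, and append the jobs of Stage 2. For a job of size $p$, let $B$ be the total size of the jobs before it in this list. We claim that
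$$\delta B+p\le1+\varepsilon. \tag{2}$$

For a job of Stage 2, this holds because $\delta B\le1$ and $p\le\varepsilon$.

Now take a job in a phase that starts with the values $u,x_0$. Let $w$ be the value of $1/x$ just after this job's decrement. Then $w\in[1/x_0,1/\rho]$ and $p\le uw^2$. The earlier phases contribute $1-u(1-1/x_0)$ to $\delta B$. The jobs released later in the same phase contribute at most $u(1/\rho-w)$. Thus
$$\delta B+p\le1-u\,h(w),\qquad h(w)=1-\frac1{x_0}-\frac1\rho+w-w^2 .$$
The function $h$ is concave. Since $x_0\ge\rho^3$, its values at the endpoints satisfy
$$h(1/\rho)\ge1-\rho^{-3}-\rho^{-2}=0,\qquad h(1/x_0)\ge1-\rho^{-1}-\rho^{-6}>0 .$$
This proves (2).

Put the job of size 1 on one machine. Schedule the list on the other $m-1$ machines by Graham's rule [4], always using a least loaded machine. Each job completes by time
$$\frac{B}{m-1}+p\le\frac{m+1}{m-1}(1+\varepsilon).$$
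At most $MN+1\le k$ jobs have been placed, so the cardinality constraints hold. Put the prefix jobs into any remaining slots. Then
$$\mathrm{OPT}\le\frac{m+1}{m-1}(1+\varepsilon)+\varepsilon .$$
Comparing this with (1), for small $\varepsilon$ and large $m$, proves the theorem. ∎

## 3. The algorithm

The case $m=1$ is trivial, so let $m\ge2$. Fix
$$\beta=\tfrac32,\qquad \alpha=\beta+\tfrac35=2.1,\qquad b=1.6,\qquad \kappa=1-\tfrac1m .$$

The algorithm keeps a rising *level* $y$ and a *clock* $t$ that runs down from $k$ to 0. Each machine holds a reserve for its free slots, and this reserve grows as the clock runs down. When a job is too large for the machines that are short of reserve, it raises the level enough to pay for that growth.

The next lemma, proved in Section 4, provides the reserves.

**Lemma 5.** There are numbers $0=t_0=t_1<t_2<\cdots$ and continuous nonincreasing functions $F_r:[0,\infty)\to[0,b]$, with $F_0=0$ and $\theta_r:=F_r-F_{r-1}\ge0$, such that for all $r\ge1$:

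- **(a)** $t_r\le r-1$, and $F_r$ is constant on $[r,\infty)$.
- **(b)** $\theta_r(t_r)=1$, and $F_{r-1}(t)\le b-1$ for $t\ge t_r$.
- **(c)** $F_r'=-\alpha\theta_r$ on $(t_r,r)$, and $e^{\alpha t}\theta_r(t)$ is nondecreasing on $[t_r,r]$.
- **(d)** $\theta_{r+1}\ge\theta_r$ on $[t_{r+1},r]$.

### 3.1 Description

Initially $y=0$ and $t=k$. Let $Q$ be the largest size seen so far, initially 0. Machine $i$ is **safe at $\tau$** if
$$t_{r_i}\le\tau\qquad\text{and}\qquad \kappa(L_i-y)+QF_{r_i}(\tau)\le bQ .$$
Increasing $\tau$, $y$ or $Q$ preserves safety.

*Round $f$* is the period during which $\lceil t\rceil=f$. In round $f\ge1$, a machine is **pending** if it is not safe at $f-1$. Let
$$W(z)=\sum_i(z-L_i)^+ .$$

A job of size $p$ is handled as follows.

1. Update $Q$. While $t>0$ and no machine is pending, set $t\leftarrow\lceil t\rceil-1$. If $t=0$, assign the job to any machine with a free slot and skip the remaining steps. Otherwise let $f=\lceil t\rceil$.

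2. Let $z\ge y$ be the least number with
$$W(z)=\max\Big\{W(y),\ \beta\sum_iL_i\Big\}+\beta p .$$

3. The *candidates* are the pending machines with $r_i>f$. If there are none, the only candidate is one pending machine of largest load. If some candidate $i$ satisfies
$$\kappa(L_i+p-z)+QF_{r_i-1}(t)\le bQ, \tag{3}$$
assign the job to it and set $y\leftarrow z$.

4. If no candidate satisfies (3), perform a **work step**. Choose a machine $j$ with $r_j\ge f$ and $L_j\le z$ that has not been chosen in an earlier work step of this round. Compute
$$s=\frac{z-y}{p},\qquad \xi=\frac1m\Big(1-\frac{L_j}{z}\Big).$$
Assign the job to $j$, and set
$$y\leftarrow z+\xi p,\qquad t\leftarrow\max\Big\{f-1,\ t-\frac{s+\xi}{\alpha}\Big\}.$$

### 3.2 Correctness

We prove by induction over the steps that the algorithm is well defined and maintains the following invariant.

> **(I)** Every machine is safe at $t$. Every machine has $r_i\ge f$ at the start of round $f$, and $r_i\ge f-1$ throughout that round.

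The invariant holds initially by Lemma 5(a). By the same property, a machine with $r_i\le f-1$ that is safe at $t$ is also safe at $f-1$. So *pending machines have $r_i\ge f$*. Jobs in round $f\ge1$ therefore go only to machines with $r_i\ge f$. This maintains the second part of (I) and the cardinality constraints.

**Lemma 6.** Suppose (I) holds and Step 4 is reached. Then $p>0$, $z>0$ and $\beta/m\le s<1$. Moreover:

- (i) every pending machine satisfies $Q\theta_{r_i}(t)<\kappa(1-s)p$;
- (ii) every machine with $L_i\le z$ satisfies $t_{r_i}\le f-1$.

*Proof.* Take a candidate with the largest number $r^*$ of free slots. It is safe at $t$ but violates (3). Subtracting the two inequalities gives
$$0\le Q\theta_{r^*}(t)<\kappa\big(p-(z-y)\big).$$
Hence $p>0$ and $s<1$. Also $m(z-y)\ge W(z)-W(y)\ge\beta p$, so $z>0$ and $s\ge\beta/m$.

Every pending machine has $f\le r_i\le r^*$, and $t_{r^*}\le t\le f$. So Lemma 5(d) gives (i).

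For (ii), suppose $L_i\le z$ and $t_{r_i}>f-1$. Then $i$ is pending, and $r_i>f$ by Lemma 5(a), so $i$ is a candidate. But $\kappa(L_i+p-z)\le Q$, and $F_{r_i-1}(t)\le b-1$ by Lemma 5(b). Thus $i$ satisfies (3), a contradiction. ∎

**Lemma 7.** Each step preserves (I), provided the machine $j$ in Step 4 exists. After a work step, every machine whose load before the step was at most $z$, including $j$, is safe at $f-1$.

*Proof.* Step 1 moves the clock only to times at which all machines are safe. If $t=0$, safety implies $r_i\le1$. Since $F_1(0)=1$, any assignment then preserves safety. In Step 3, condition (3) says that the receiving machine remains safe.

Consider a work step. A machine $i\ne j$ with $L_i\le z$ is afterwards safe at $f-1$, by Lemma 6(ii) and $F_{r_i}\le b$. For $j$, the new load exceeds the new level by at most $Q$. Also $F_{r_j-1}(f-1)\le b-1$ by Lemmas 6(ii) and 5(b), where $r_j$ is the value before the step. So $j$ is also safe at $f-1$. All other nonpending machines remain safe at $f-1$.

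It remains to consider a pending machine $i\ne j$. Let $r=r_i$ and $v=s+\xi$, and let $t'\ge t-v/\alpha$ be the new clock value. By Lemmas 6(i) and 5(c),
$$Q\theta_r(\tau)<\kappa(1-s)\,p\,e^{\alpha(t-\tau)}\qquad\text{for }\max\{t',t_r\}\le\tau\le t. \tag{4}$$
Since $\kappa\le e^{-1/m}\le e^{-\xi}$ and $1-s\le e^{-s}$, the right side is at most $p\le Q$. Because $\theta_r(t_r)=1$, it follows that $t_r<t'$.

Next, $\xi\le1/m\le s$ gives $v\le2s<2$. Comparing power series,
$$e^v-1\le\frac{v}{1-v/2}\le\frac v{1-s}.$$
Integrating $F_r'=-\alpha\theta_r$ and using (4), we obtain
$$Q\big(F_r(t')-F_r(t)\big)\le\kappa(1-s)\,p\,(e^v-1)\le\kappa pv .$$
The level rises by exactly $pv$, so $i$ is safe at $t'$. ∎

A nonpending machine can receive a job only by being chosen in a work step. By Lemma 7, *a nonpending machine therefore stays nonpending for the rest of the round*.

**Lemma 8.** The machine $j$ in Step 4 always exists.

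*Proof.* Suppose it fails to exist for the first time, in round $f$. Let $S$ be the set of machines chosen in earlier work steps of this round. No machine in $S$ is pending.

*Claim 1: every machine outside $S$ has load greater than the current $z$.*

For machines with at least $f$ free slots, this is our assumption. Any other machine $h\notin S$ received a job in Step 3 of this round at a moment when $r_h=f$. At that moment all pending machines had exactly $f$ free slots and load at most $L_h$.

Take a machine $i$ that is pending now. It was pending at that moment too. It has received no job from that moment on, since it still has $r_i\ge f$. Hence $L_i\le L_h$. As $i\notin S$ and $r_i\ge f$, we get $z<L_i\le L_h$.

*Claim 2: at every work step of this round, including the present one, each machine with load at most that step's value of $z$ belongs to $S$.*

For the present step this is Claim 1. After an earlier step, such a machine is nonpending by Lemma 7. If it were outside $S$, its load would not have changed since then. The values of $z$ never decrease, so this would contradict Claim 1.

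Now consider the first work step of the round, possibly the present one, and let $z_1$ be its value of $z$. At that step,
$$W(z_1)\ge\beta\sum_iL_i\qquad\text{and}\qquad W(z_1)\ge mz_1-\sum_iL_i .$$
Together these give $W(z_1)\ge\frac{\beta}{1+\beta}mz_1=\frac35mz_1>0$.

By Claim 2, every machine contributing to $W(z_1)$ belongs to $S$, so $S\neq\emptyset$. By Lemma 7, each such machine keeps its load until it is chosen, and at that time $z\ge z_1$. Summing over the $|S|$ completed work steps,
$$\sum\xi\ \ge\ \frac{W(z_1)}{mz_1}\ \ge\ \frac35 .$$

By Claim 2 again, at each of these steps at most $|S|$ machines have load below $z$. Hence $|S|(z-y)\ge\beta p$, that is, $s\ge\beta/|S|$. Therefore
$$\sum(s+\xi)\ge\beta+\tfrac35=\alpha .$$
The clock would then already have reached $f-1$, a contradiction. ∎

### 3.3 The load bound

**Lemma 9.** At all times, $\Psi:=W(y)-\beta\sum_iL_i\le mP/5$.

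*Proof.* Initially $\Psi=0$. An assignment in Step 1 does not increase $\Psi$. By the choice of $z$, an assignment in Step 3 leaves $\Psi_{\rm new}\le\Psi^+$.

Consider a work step, and let $x=m\xi\in[0,1]$ and $y'=z+\xi p$. Raising the level from $z$ to $y'$ adds at most $xp$ to $W$. Placing the job then removes $\min\{p,y'-L_j\}$ from $W$. Since $L_j=(1-x)z\le(1-x)y'$ and $p\le P$,
$$\min\{p,y'-L_j\}\ge x\min\{p,y'\}\ge xp\min\{1,y'/P\}.$$
Also $s\ge\beta/m\ge\beta\xi$, so $y'-y=(s+\xi)p\ge\frac{5}{2m}xp$. Hence
$$\Psi_{\rm new}-\Psi^+\le xp\,(1-y'/P)^+\le\frac{2m}5\int_y^{y'}(1-\eta/P)^+\,d\eta .$$
The intervals $(y,y')$ of different work steps are disjoint, and the integral over $[0,\infty)$ equals $P/2$. ∎

*Proof of Theorem 1.* At the end of the input, every machine $i$ satisfies
$$(m-1)y+L_i\le\sum_h\max\{y,L_h\}=\Psi+(1+\beta)\sum_hL_h\le m\Big(\frac P5+\frac52A\Big).$$
That is, $y+\frac1m(L_i-y)\le\frac52A+\frac15P$. Safety gives $(1-\frac1m)(L_i-y)\le\frac85P$. Adding the two inequalities yields $L_i\le\frac52A+\frac95P$. ∎

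## 4. The reserve functions: proof of Lemma 5

### 4.1 Construction

Let $F_0=0$, $F_1(t)=e^{-\alpha\min\{t,1\}}$ and $t_0=t_1=0$. For $r\ge2$, let $t_r$ be the first time at which $F_{r-1}$ equals $b-1=0.6$. If there is no such time, put $t_r=\infty$ and $F_r\equiv b$. Otherwise $t_{r-1}<t_r\le r-1$, and we define the continuous function $F_r$ by
$$F_r=b\ \text{ on }[0,t_r],\qquad F_r'=-\alpha(F_r-F_{r-1})\ \text{ on }(t_r,r),\qquad F_r\text{ constant on }[r,\infty).$$
All these functions are piecewise smooth, and derivatives below are taken away from breakpoints.

Suppose $t_r$ is finite. Then $\theta_r(t_r)=1$. By induction $F_{r-1}$ is nonincreasing, so $\theta_r'\ge-\alpha\theta_r$ on $(t_r,r)$. Hence $\theta_r\ge0$, $F_r$ is nonincreasing with values in $[0,b]$, and (a)–(c) hold.

For (d), we show by induction that in addition $\theta_r$ is nonincreasing on $[t_r,r]$. This is clear for $r=1$. Assume it for $r$, and let $d=\theta_{r+1}-\theta_r$. On $(t_{r+1},r)$ we have $\theta_{r+1}'=-\alpha d$, so $d'\ge-\alpha d$. Since $d(t_{r+1})\ge1-0.6>0$, we get $d\ge0$ and $\theta_{r+1}'\le0$ on this interval. On $(r,r+1)$ we have $\theta_{r+1}'=-\alpha\theta_{r+1}\le0$.

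It remains to prove that every $t_r$ is finite. For this it suffices to show that
$$F_n(n)\le0.3\qquad\text{for all }n\ge1. \tag{5}$$

### 4.2 The first three functions

We have $\alpha t_2=\ln(5/3)$. On $[t_2,1]$,
$$F_2(t)=e^{-x}(1.6+0.6x),\qquad x=\alpha(t-t_2).$$
This equals $0.6$ when $e^x=x+8/3$, which happens at some $x\in(1.4,1.405)$. So $w:=\alpha(1-t_3)$ lies in $(0.18,0.19)$. Solving the equation for $F_3$ gives
$$F_3(1)=e^{-w}(1.6+0.6w)+e^{-2.1}w^2/2 .$$
Consequently,
$$F_1(1)<0.123,\qquad F_2(1)<0.522,\qquad 0.6<F_3(1)<1.43. \tag{6}$$

On $[1,2]$, with $x=\alpha(t-1)$,
$$F_3(t)=e^{-x}F_3(1)+xe^{-x}F_2(1)+(1-e^{-x}-xe^{-x})F_1(1).$$
By (6), $F_3(1.65)<0.597$. Therefore
$$t_3<1<t_4<1.65. \tag{7}$$

### 4.3 Proof of (5)

We use induction on $n$. The case $n=1$ follows from (6). Let $n\ge2$, and assume $F_j(j)\le0.3$ for all $j<n$.

**A decay estimate.** We claim that on $[t_r,\min\{r,n\}]$,
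$$D_r:=1.3\,\theta_r-(F_r-0.3)=0.3\,\theta_r-F_{r-1}+0.3\ \ge\ 0. \tag{8}$$
If $r\le n$ and $t\ge r-1$, this holds because $F_{r-1}(t)\le0.3$. In particular it holds for $r=1$. For $r\ge2$, the remaining interval is $[t_r,\min\{r-1,n\}]$. There $D_r(t_r)=0$, and by induction on $r$,
$$D_r'=-\alpha(D_r-D_{r-1})\ge-\alpha D_r .$$
This proves (8).

For $r\ge3$ with $t_r<n$, let $\tau_r=\min\{t_{r+1},n\}$. Then $F_r(\tau_r)\ge0.6$. Also $\tau_r\le r$: this is trivial if $r\ge n$, and it follows from $F_r(r)\le0.3$ if $r<n$.

Put $\mu=\alpha/1.3=21/13$. By (8), $F_r'\le-\mu(F_r-0.3)$ on $(t_r,\tau_r)$. Hence
$$F_r(\tau_r-s)\ge0.3+0.3e^{\mu s}\qquad(0\le s\le\tau_r-t_r). \tag{9}$$
Since $F_r\le1.6$, this gives $\tau_r-t_r\le\Delta:=\mu^{-1}\ln(13/3)<0.91$. Together with (7),
$$r+1-\tau_r\ge2.35+0.09(r-3). \tag{10}$$

Only finitely many $t_r$ lie below $n$. Indeed, $|F_r'|\le\alpha b$, while for $r\ge2$ the function $F_r$ falls by 1 between $t_r$ and $t_{r+1}$. So the intervals $[t_r,\tau_r]$ with $r\ge3$ cover $[1,n]$.

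**A potential.** Let $\lambda=1.72$. Then $e^{-\lambda}<0.18$, and so $\alpha(1-e^{-\lambda})>\lambda$. Define
$$\omega_j(t)=e^{-\lambda(j-t)^+},\qquad \Phi(t)=\sum_{j\ge1}\theta_j(t)\,\omega_j(t).$$
Then $\Phi(n)\ge\sum_{j\le n}\theta_j(n)=F_n(n)$.

For $t\in(t_r,\tau_r)$ we have $\theta_{r+1}=b-F_r$, and $\theta_j=0$ for $j>r+1$. Moreover $F_j'=-\alpha\theta_j$ if $t<j\le r$, and $F_j'=0$ otherwise. Using $\sum_j\theta_j'\omega_j=\sum_jF_j'(\omega_j-\omega_{j+1})$, we get
$$\Phi'=\sum_{t<j\le r}\big(\lambda-\alpha(1-e^{-\lambda})\big)\theta_j\omega_j+\lambda\theta_{r+1}\omega_{r+1}\ \le\ \lambda(b-F_r)\,e^{-\lambda(r+1-t)} .$$
The right side is nonnegative. By (9), its integral over $[t_r,\tau_r]$ is at most $Ce^{-\lambda(r+1-\tau_r)}$, where
$$C=\int_0^\Delta\lambda\,(1.3-0.3e^{\mu s})\,e^{-\lambda s}\,ds=1-0.3\mu\int_0^\Delta e^{-(\lambda-\mu)s}\,ds .$$
Since $0<(\lambda-\mu)\Delta<0.1$, the last integral is at least $0.95\Delta$. Hence $C\le1-0.285\ln(13/3)<0.59$.

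At $t=1$, we have $\Phi(1)\le\sum_{j=1}^4 0.18^{\,j-1}\theta_j(1)$, with $F_4(1)=1.6$. This expression is increasing in $F_1(1)$, $F_2(1)$ and $F_3(1)$. So (6) gives
$$\Phi(1)\le0.123+0.399\cdot0.18+0.908\cdot0.18^2+0.17\cdot0.18^3<0.226 .$$
Summing the increments and using (10),
$$F_n(n)\le\Phi(n)<0.226+0.59\,\frac{e^{-2.35\lambda}}{1-e^{-0.09\lambda}}<0.226+0.073<0.3 .$$
This proves (5), and with it Lemma 5. ∎

## 5. Known optimum: proof of Theorem 3

The case $T=0$ is trivial, so scale to $T=1$. The algorithm maintains a number $\theta\ge0$ such that
$$1\le L_i+r_i\theta\le2\qquad\text{for all }i. \tag{11}$$
Initially $\theta=1/k$ works.

When a job of size $p\le1$ arrives, some machine has a free slot. So the real numbers $\theta$ satisfying (11) form a nonempty compact interval $[\theta_-,\theta_+]$. Summing (11) over $i$ and using $\sum_iL_i\le m$ gives $\theta_-\ge0$.

If $\theta_+>1$, then $L_i+r_i\le2$ for all $i$, and all remaining jobs may be placed in arbitrary free slots. Otherwise there are two cases.

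- **$p\ge\theta_-$.** By minimality of $\theta_-$, some machine with a free slot has $L_i+r_i\theta_-=1$. Assign the job to it. This quantity becomes $1+p-\theta_-\in[1,2]$, so $\theta_-$ still satisfies (11).
- **$p<\theta_-$.** By maximality of $\theta_+$, some machine with a free slot has $L_i+r_i\theta_+=2$. Assign the job to it. This quantity becomes $2+p-\theta_+\in[1,2]$, so $\theta_+$ still satisfies (11).

In every case all loads remain at most 2. ∎
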